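# Constant Speedup for Real-Time Tasks with Dynamic Self-Suspensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the dynamic self-suspension model, a real-time job may leave the processor any number of times, subject only to a bound on its total suspension. Chen (2016) showed that fixed priorities, EDF, LLF and EDZL all have unbounded speedup factors when suspensions cannot be sped up. Whether some other scheduler has a constant speedup factor was left open.

We answer this question for both natural benchmarks. Against the best online scheduler, we give a polynomial-time algorithm with speedup factor $456$ for constrained-deadline sporadic tasks, and one with factor $60$ for implicit deadlines. Both bounds hold on any number of identical processors. Against a clairvoyant scheduler, no constant is possible: the optimal factor for $n$ tasks on one processor is $\Theta(n)$.

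## 1. Introduction

A real-time job often gives up the processor to wait for a device, a lock or an accelerator. The *dynamic self-suspension model* describes such a job by its worst-case total execution and its worst-case total suspension. It makes no assumption about how often the job suspends, or when.

Two features make these jobs hard to schedule. First, the deadline says little about urgency. A job with a distant deadline may still have a long suspension ahead, so it may be able to wait only briefly. Second, a job can resume again and again just when the processor is busiest. Overload can therefore occur on a scattered set of times even when every interval is lightly loaded.

Schedulers are commonly compared by their *speedup factor*, the increase in processor speed that lets them handle every task set that an optimal scheduler handles. Huang et al. (2015) obtained a factor of $2$ relative to the best *fixed-priority* scheduler. Chen (2016) then proved that every fixed-priority scheduler is unboundedly far from optimal when suspension times stay fixed. He proved the same for earliest-deadline-first (EDF), least-laxity-first (LLF) and earliest-deadline-zero-laxity (EDZL). This leaves the following problem (see also the survey of Chen et al. 2019b).

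> *Is there a scheduler for dynamic self-suspending tasks with a constant speedup factor, when only execution is sped up?*

The optimal scheduler in this question may be taken to be online, learning of suspensions as they occur, or clairvoyant. We settle both versions.

### 1.1 Our Contributions

> **Main Result (I).** For constrained-deadline tasks on $m$ identical processors, we compute in polynomial time a speed $s$ and an online scheduler that meets all deadlines at speed $s$. No online scheduler does so at a speed below $s/456$. For implicit deadlines, $456$ improves to $60$.

To our knowledge, no constant was known even for one processor and implicit deadlines. The result also gives a polynomial-time schedulability test with the same guarantee.

> **Main Result (II).** There are sets of $n$ implicit-deadline tasks on one processor for which every online scheduler needs at least $n/64$ times the speed of a clairvoyant one. This is tight up to a constant factor.

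**Table 1.** Speedup factors when suspensions are not sped up.

| Benchmark | Deadlines | This work | Prior work (Chen 2016) |
|---|---|---|---|
| Online | Constrained | $456$ (Theorem 1) | Unbounded for fixed priorities, EDF, LLF, EDZL |
| Online | Implicit | $60$ (Theorem 2) | Unbounded for the same rules |
| Clairvoyant | Either | $\Theta(n)$ is optimal (Theorem 3) | Unbounded for the same rules |

### 1.2 Overview of the Techniques

**Geometric Classes and Lanes.** A job can afford to be ready for a total time equal to its relative deadline minus its suspension bound. We group tasks by this *budget*, rounded to a power of two. We then split the processing capacity into a continuum of *lanes*. Tasks share a lane only if those with small budgets cannot delay the others too much.

**Lower Bounds from Scattered Sets.** Against an online scheduler, jobs can suspend so that almost all their execution falls in a prescribed set $X$. Their work must then fit into the capacity available on $X$. We construct a Cantor-like set on which the forced load is proportional to the total width of our lanes. For constrained deadlines this set is random. It is generated by a martingale that undoes the lane allocation one class at a time.

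**Staggering with Clairvoyance.** A clairvoyant scheduler can escape these sets by delaying each job at random. We cut jobs into pieces and show that the delays make triple collisions between pieces of similar size negligible. Other conflicts are resolved at constant extra speed.

### 1.3 Further Related Work

**Self-Suspending Tasks.** Ridouard et al. (2004) gave early hardness results and negative results for classical online rules. Sufficient tests for the dynamic model cover fixed priorities (Chen, Nelissen and Huang 2016) and EDF-like rules (Günzel et al. 2021). Speedup bounds are known for models that restrict the suspension pattern (Chen and Liu 2014, Huang and Chen 2016, Chen et al. 2019a).

**Tools from Scheduling and Probability.** Bounding the work forced into a union of intervals goes back to the flow formulation of Horn (1974), and is central in Chen, Megow and Schewior (2018). Section 4 uses the weighted form of Mirsky's (1971) antichain decomposition. Our random set is a multiplicative cascade, and its second-moment bound is the classical one (see Kahane and Peyrière 1976). Combining random delays with the local lemma is due to Leighton, Maggs and Rao (1994).

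## 2. Preliminaries

### 2.1 Model and Objective

**Tasks and Jobs.** There are $n$ sporadic tasks. Task $i$ has work bound $C_i>0$, suspension bound $S_i$, relative deadline $D_i$ and period $T_i$, with $0\le S_i<D_i\le T_i$. Such deadlines are called *constrained*. They are *implicit* if $D_i=T_i$ for all $i$.

Task $i$ releases jobs at nonnegative times that are at least $T_i$ apart. We call such releases *legal*. A job released at $r$ must finish by $r+D_i$. Its *pattern* is a finite alternating sequence of execution segments and suspensions, with total work at most $C_i$ and total suspension at most $S_i$. A released, unfinished job is *ready* when it is not suspended.

**Schedulers.** There are $m$ identical processors of speed $s$. Preemption and migration are allowed, and a job uses at most one processor at a time. A schedule changes finitely often in each bounded interval.

An *online* scheduler is deterministic, knows the task parameters, and observes releases, suspensions, resumptions and completions as they occur. A *clairvoyant* scheduler knows all releases and patterns in advance.

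**Benchmarks.** Let $\mathrm{OPT}$ be the infimum of the speeds at which some online scheduler meets all deadlines for all legal releases and patterns. Define $\mathrm{OPT}_{\rm cl}$ likewise for clairvoyant schedulers.

**Notation.** We write $|X|$ for Lebesgue measure. The *budget* of task $i$ is $B_i=D_i-S_i$. Its *class* $b_i$ is the least number $2^k$, $k\in\mathbb Z$, that is at least $B_i$. Its *weight* is $w_i=C_i/b_i$. A job may have to do work $C_i$ in ready time $B_i$, so
$$\mathrm{OPT}\ge \mathrm{OPT}_{\rm cl}\ge w_{\max}:=\max_i w_i. \tag{1}$$

### 2.2 Discussion on the Model Primitives

**Suspensions.** Their lengths do not depend on $s$. Our schedulers allow a pattern to begin or end with a suspension. Our lower bounds use only patterns that begin and end with execution. The results therefore hold under either convention.

**Preemption.** Time is continuous and preemption is free. We use arbitrarily short time slices, since the model allows arbitrarily many execution segments of arbitrarily small length.

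## 3. The Best-Fit Lane Algorithm

### 3.1 Subroutine: Lane-Sharing

A *lane* is a point $z\in[0,\infty)$.

**Definition 1 (Allocation).** An *allocation* gives each task $i$ a finite union $Z_i$ of half-open intervals of lanes, with $|Z_i|=w_i$. Tasks of the same class must receive disjoint sets. The *width* is $W=|\bigcup_i Z_i|$. Let $H_j(z)=\{i: z\in Z_i,\ b_i<b_j\}$. The allocation is *$\alpha$-light* if
$$\sum_{i\in H_j(z)} b_i\Big(\frac{D_j}{T_i}+2\Big)\le \alpha b_j\qquad\text{for all } j \text{ and all } z\in Z_j .$$

The classes in $H_j(z)$ are distinct powers of two, so every allocation satisfies
$$\sum_{i\in H_j(z)}b_i<b_j. \tag{2}$$

**Procedure (Lane-Sharing).** The parameters are $\alpha,\kappa>0$, and $p=1/(\alpha+1)$. Let $N_j(z,t)$ be the number of tasks in $H_j(z)$ that have a ready job at time $t$. A ready job of task $j$ has target rate
$$x_j(t)=\kappa\int_{Z_j}p(1-p)^{N_j(z,t)}\,dz .$$
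Thus, on each lane, the ready tasks take turns in order of class, and each takes a fraction $p$ of what is left.

**Lemma 1 (Guarantee of Lane-Sharing).** *Given an $\alpha$-light allocation and $\kappa>2(\alpha+1)(1+1/\alpha)^\alpha$, Lane-Sharing can be implemented online so that all deadlines are met at speed*
$$s=\kappa\max\{W/m,\ w_{\max}\}.$$
*In particular, one may take $(\alpha,\kappa)=(3,19)$ or $(5,30)$.*

To compare $W$ with $\mathrm{OPT}$, we use the following notion.

**Definition 2 (Trapped Release).** Let $X$ be a finite union of bounded intervals with $|X|>0$. A release of task $i$ at time $r$ is *trapped* by $X$ if $|[r,r+D_i)\setminus X|\le S_i$.

A sufficient condition is that some interval $I$ starting at $r$ satisfies
$$|I\cap X|\ge B_i\quad\text{and}\quad |I\setminus X|\le S_i. \tag{3}$$
Indeed, use the first inequality if $|I|\le D_i$ and the second otherwise.

**Lemma 2 (Capacity Lower Bound).** *If a finite legal family of releases is trapped by $X$, and their work bounds sum to $\mathcal C$, then $\mathrm{OPT}\ge \mathcal C/(m|X|)$.*

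*Proof of Lemma 1.* The ready tasks on a lane have distinct classes, so their fractions sum to less than $1$. Hence $\sum_jx_j\le\kappa W\le ms$ and $x_j\le\kappa w_j\le s$. Define $\varepsilon>0$ by $\kappa p(1-p)^\alpha=2(1+\varepsilon)$.

The target rates are constant between consecutive observed events. In the $e$-th such interval ($e=1,2,\dots$), repeat frames of length $\delta_e=2^{-e}\varepsilon\min_iC_i/s$. In each frame, give task $j$ work $x_j\delta_e$ by McNaughton's (1959) wrap-around rule. This rule applies because each amount is at most $s\delta_e$ and their sum is at most $ms\delta_e$.

At most one frame per interval is incomplete. So at every time, each job is behind its target work by less than $\sum_{e\ge1}s\delta_e=\varepsilon\min_iC_i$.

We claim that every job of task $i$ completes its work within ready time $b_i/2$. Since $b_i/2<B_i$, this implies the lemma. Suppose not, and consider the first time $t^*$ at which a job, say of task $j$, has been ready for time $b_j/2$ and has work left. Let $Y$ be the set of times before $t^*$ at which it was ready.

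Before $t^*$, each job of task $i$ is ready for at most $b_i/2$ time, and only between its release and its deadline. In particular, each task has at most one ready job at a time. At most $D_j/T_i+2$ jobs of task $i$ have windows that meet the window of our job. Therefore, for $z\in Z_j$,
$$\int_YN_j(z,t)\,dt\le\sum_{i\in H_j(z)}\frac{b_i}{2}\Big(\frac{D_j}{T_i}+2\Big)\le\alpha|Y|.$$
By Jensen's inequality on each lane,
$$\int_Yx_j(t)\,dt\ge\kappa w_j\,p(1-p)^\alpha\,|Y|=(1+\varepsilon)C_j .$$
The job has thus received more than $C_j$ work, a contradiction. ∎

*Proof of Lemma 2.* Fix an online scheduler that always meets deadlines at speed $s$, and fix $\gamma>0$. Release the given jobs, each with its full work bound. The *gaps* of a job are the maximal intervals of $[r,r+D_i)\setminus X$. Whenever an unfinished job has received work $\gamma$ within a gap, let it suspend until that gap ends.

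Each job suspends finitely often, for a total time of at most $S_i$. This run therefore defines a valid pattern for each job, with any remaining work placed in its last segment. On the input with these patterns fixed in advance, the scheduler sees the same history and acts in the same way. So all the jobs finish by their deadlines.

Each job receives at most $\gamma$ work per gap. Hence $ms|X|\ge\mathcal C-\gamma\cdot(\text{total number of gaps})$. Let $\gamma\to0$. ∎

### 3.2 Algorithm Overview of Best-Fit

Let $\sigma_i=S_i/b_i$. For a power of two $b$, define the *load* of the classes below $b$ on lane $z$ as
$$f_b(z)=\sum_{i:\ z\in Z_i,\ b_i<b}\frac{b_i}{T_i}.$$
Task $j$ will use only lanes with $(1+\sigma_j)f_{b_j}(z)<1$. Among these, it takes the most heavily loaded ones that are available.

**Algorithm 1 (Best-Fit).** For each nonempty class $b$, in increasing order:

1. Rearrange the intervals of lanes used so far so that $f_b$ is nonincreasing. For $x\ge0$, write $\{z:(1+x)f_b(z)\ge1\}=[0,a(x))$.
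2. Process the tasks of class $b$ in nondecreasing order of period. Give task $j$ the lowest lanes in $[a(\sigma_j),\infty)$, of total measure $w_j$, that no earlier task of class $b$ holds.

Then run Lane-Sharing with $\alpha=3$ and $\kappa=19$.

Each task splits at most one interval of lanes. So there are $O(n)$ intervals throughout, and the allocation takes polynomial time.

**Theorem 1 (Speedup Guarantee of Best-Fit).** *For every constrained-deadline task set and every $m$, Best-Fit meets all deadlines at speed $19\max\{W/m,w_{\max}\}$. This speed is at most $456\cdot\mathrm{OPT}$.*

We prove Theorem 1 in Section 5. We first treat implicit deadlines, where the lower-bound set is explicit.

## 4. A Better Constant for Implicit Deadlines

**Algorithm Overview.** Let $d_i$ be the largest power of two that is at most $b_i+S_i$, and let $\theta_i=b_i/d_i\le1$. Then
$$d_i-b_i\le S_i,\qquad d_i-b_i/2<D_i<2d_i. \tag{4}$$
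For $i\ne j$, write $i\prec j$ if $b_i\le b_j$ and $\theta_i\ge\theta_j$, breaking ties by index when both are equalities. This is a partial order.

**Algorithm 2 (Chain Allocation).** Let $h_j$ be the maximum weight of a chain ending at $j$, and set $Z_j=[h_j-w_j,h_j)$. Run Lane-Sharing with $\alpha=5$ and $\kappa=30$.

**Theorem 2.** *For every implicit-deadline task set and every $m$, Algorithm 2 meets all deadlines at a speed of at most $60\cdot\mathrm{OPT}$.*

*Proof.* **Lightness.** Comparable tasks receive disjoint sets, and tasks of the same class are comparable. So the sets $Z_j$ form an allocation.

The tasks on one lane form an antichain, along which $\theta$ increases strictly with $b$. Hence, for $z\in Z_j$, the values $\theta_i$ with $i\in H_j(z)$ are distinct powers of two below $\theta_j$. They sum to less than $\theta_j$, and each is at most $1/2$. By (4), these tasks have $T_i=D_i>3d_i/4$. Together with (2), this gives
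$$\sum_{i\in H_j(z)}b_i\Big(\frac{D_j}{T_i}+2\Big)\le 2d_j\cdot\frac43\theta_j+2b_j\le5b_j .$$

**Width.** Number the tasks of a heaviest chain as $1\prec\dots\prec k$. Its weight is at least $W$. Define
$$X_1=[0,b_1),\qquad X_{l+1}=\bigcup_{x=0}^{b_{l+1}/b_l-1}(X_l+x\,d_l).$$
Since $(b_{l+1}/b_l)d_l=b_{l+1}/\theta_l\le d_{l+1}$, induction gives $X_l\subseteq[0,d_l)$ and $|X_l|=b_l$. The same inequality shows that $d_l$ divides $d_{l+1}$.

So $X=X_k$ consists of $b_k/b_l$ translates of $X_l$ by distinct multiples of $d_l$. By (3) and (4), a release of task $l$ at any of these multiples is trapped. Taking every other one is legal because $T_l<2d_l$, and yields work at least $|X|w_l/2$.

Summing over $l$ and applying Lemma 2 gives $\mathrm{OPT}\ge W/(2m)$. Lemma 1 and (1) complete the proof. ∎

## 5. Speedup Analysis of Best-Fit

When $T_i$ is much larger than $D_i$, a lane can be closed to a task by the combined load of many rare tasks. We therefore replace the single chain of Section 4 by a random tree.

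### 5.1 Key Steps and Technical Lemmas

Let $b_{\min}$ and $b_{\max}$ be the smallest and largest classes. For $g\ge0$, define the potential
$$\Phi_b(g)=\int_0^\infty\min\{1,(1+g)f_b(z)\}\,dz .$$
It is unchanged by rearranging lanes. We have $\Phi_{b_{\min}}\equiv0$, and $\Phi_{2b_{\max}}(g)=W$ for all large $g$. The parameter $g$ will control the amount of time outside $X$ per unit of time inside $X$.

**Step 1: Undoing One Class (Lemma 3).** Removing a class lowers the potential. A random change of $g$ recovers the loss, in the form of *marked* tasks whose suspension bounds suit the new value.

**Lemma 3.** *Let $b$ be a power of two and let $g\ge0$. There is a random pair $(g',\mathcal M)$, taking finitely many values, where $\mathcal M$ is a set of tasks of class $b$, such that:*

1. *$0\le g'\le 4g/3$ and $\mathbb E g'=g$;*
2. *$g'\le4\sigma_k/3$ whenever $k\in\mathcal M$;*
3. *$\Pr[k\in\mathcal M]\le\pi_k:=\frac14\min\{1,(1+g)b/T_k\}$;*
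4. *$\mathbb E\big[\Phi_b(g')+4\sum_{k\in\mathcal M}w_k\big]\ge\Phi_{2b}(g)$.*

**Step 2: Building the Set (Lemmas 4 and 5).** Take a complete binary tree in which the root has *mass* $b_{\max}$, masses halve at each level, and leaves have mass $b_{\min}$. Fix $g_0$ with $\Phi_{2b_{\max}}(g_0)=W$.

Work from the root down. At a node $v$ of mass $b$, draw $(g_v,\mathcal M_v)$ from Lemma 3 with fresh randomness. The input $g$ is the value at the parent, or $g_0$ at the root.

Lay out the leaves from left to right in time. Leaf $y$ contributes an interval of length $b_{\min}$ inside $X$, followed by an interval of length $b_{\min}g_y/4$ outside $X$. Then $|X|=b_{\max}$. A node $v$ of mass $b$ spans an interval $I_v$ with
$$|I_v\cap X|=b,\qquad |I_v\setminus X|=G_v/4,\qquad\text{where } G_v=b_{\min}\sum_{y\text{ a leaf under }v}g_y .$$
Let $N_k$ be the number of nodes $v$ with $k\in\mathcal M_v$.

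**Lemma 4 (Marked Work).** $\sum_kC_k\,\mathbb EN_k\ge b_{\max}W/4$.

**Lemma 5 (Moments).** *Let $v$ have mass $b$. Conditioned on the draws at $v$ and its ancestors, $\mathbb EG_v=bg_v$ and $\mathbb EG_v^2\le\frac32(bg_v)^2$.*

**Step 3: Making the Releases Legal (Lemma 6).** We release task $k$ at the starts of some of the nodes where it is marked.

**Lemma 6.** *For each task $k$, one can select a legal family of releases trapped by $X$ whose expected size is at least $\mathbb EN_k/6$.*

### 5.2 Proofs in the Analysis of Best-Fit

*Proof of Lemma 3.* If class $b$ is empty, take $g'=g$ and $\mathcal M=\emptyset$. Otherwise, order the lanes as they were when class $b$ was allocated, so that $f=f_b$ is nonincreasing. Every task in this proof has class $b$. Call lane $z$ *saturated at $x$* if $(1+x)f(z)\ge1$, that is, if $z<a(x)$.

**Structure of the allocation.** Let $h_i=\sup Z_i$. Just after task $i$ is placed, let $[\ell_i,h_i)$ be the longest interval ending at $h_i$ that is entirely held by tasks of this class. Let $R_i$ be the set of tasks holding lanes in it, and let $\bar\sigma_i=\min_{k\in R_i}\sigma_k\le\sigma_i$.

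If $k\in R_i$ holds a lane $z$ in this interval, then all of $[a(\sigma_k),z]$ is held at that moment. So $a(\sigma_k)\ge\ell_i$, and in particular $a(\bar\sigma_i)\ge\ell_i$. Also $T_k\le T_i$ for $k\in R_i$. Therefore:

> (∗) Every lane $z<h_i$ is saturated at $\bar\sigma_i$, or is held by a task $k$ with $\sigma_k\ge\bar\sigma_i$ and $\pi_k\ge\pi_i$.

Call task $i$ *tight* if $\sigma_i<g$. Define
$$\pi(z)=\max\{\pi_i: i\text{ tight},\ h_i>z\},$$
with $\max\emptyset=0$. This function is nonincreasing and at most $1/4$. For $0<u\le\pi(0)$, let $i(u)$ maximize $h_i$ among the tight tasks with $\pi_i\ge u$, breaking ties by index. Then $u\le\pi(z)$ implies $z<h_{i(u)}$.

For $x\in[0,\pi(0)]$, let
$$\hat g(x)=\frac{g-\int_0^x\bar\sigma_{i(u)}\,du}{1-x}.$$
This function is continuous. Since $0\le\bar\sigma_{i(u)}<g$, it satisfies $g\le\hat g(x)\le4g/3$.

**Choosing a threshold.** Let $Q$ be the set of $x\in[0,\pi(0)]$ for which some lane $z$ has both $\pi(z)\ge x$ and $(1+\hat g(x))f(z)\le1$. Unused lanes show that $0\in Q$. Put $q=\sup Q$ and $g^*=\hat g(q)$. We claim that every lane satisfies at least one of the following:

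- (A) $(1+g^*)f(z)\ge1$ and $\pi(z)\ge q$;
- (B) $(1+g^*)f(z)\le1$ and $\pi(z)\le q$.

There are two ways for this to fail. If $(1+g^*)f(z)<1$ and $\pi(z)>q$, then by continuity $Q$ contains a number above $q$, which is impossible.

If $(1+g^*)f(z)>1$ and $\pi(z)<q$, choose $x\in Q$ so close to $q$ that $x>\pi(z)$ and $(1+\hat g(x))f(z)>1$. A lane $z'$ witnessing $x\in Q$ has $\pi(z')>\pi(z)$. Hence $z'<z$ and $f(z')\ge f(z)$, which contradicts the choice of $z'$. The claim follows.

**The random pair.** Draw $u$ uniformly from $(0,1)$ and set
$$g'=\begin{cases}\bar\sigma_{i(u)}&\text{if }u\le q,\\ g^*&\text{if }u>q,\end{cases}\qquad\mathcal M=\{k:\ u\le\pi_k,\ g'\le4\sigma_k/3\}.$$
Properties 1–3 hold by construction. By (∗), we also have:

> (∗∗) If $u\le\min\{q,\pi(z)\}$, then $z$ is saturated at $g'$ or is held by a task in $\mathcal M$.

Let $\chi(z)$ indicate that a task in $\mathcal M$ holds $z$. Property 4 follows by integrating the inequality
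$$\mathbb E\big[\min\{1,(1+g')f(z)\}+4\chi(z)\big]\ge\min\{1,(1+g)f_{2b}(z)\}, \tag{5}$$
which we now prove.

**Case (A).** The expression inside the expectation is always at least $1$. For $u\le q$ this follows from (∗∗). For $u>q$ the lane is saturated at $g'=g^*$.

**Case (B).** We always have $g'\le g^*$. So the minimum on the left of (5) equals $(1+g')f(z)$, and its mean is $(1+g)f(z)$. This proves (5) if no task of class $b$ holds $z$.

If task $k$ holds $z$, then $f_{2b}(z)=f(z)+b/T_k$, and it suffices to show that $\Pr[k\in\mathcal M]=\pi_k$. Suppose $u\le\pi_k$. If $k$ is not tight, then $g'\le4g/3\le4\sigma_k/3$, so $k\in\mathcal M$. If $k$ is tight, then $u\le\pi(z)\le q$, and hence $g'<g\le g^*$. By (B), lane $z$ is not saturated at $g'$. So (∗∗) gives $k\in\mathcal M$. ∎

*Proof of Lemma 4.* Let $A_b$ be the expected average of $\Phi_b(g_v)$ over the $b_{\max}/b$ nodes of mass $b$. Set $A_{2b_{\max}}=W$. Averaging Property 4 over these nodes gives
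$$A_b+\frac4{b_{\max}}\sum_{k:\,b_k=b}C_k\,\mathbb EN_k\ge A_{2b}.$$
Sum over the levels and use $A_{b_{\min}}=0$. ∎

*Proof of Lemma 5.* Both statements hold at leaves. Let $v$ be an internal node, let $c$ be a child of $v$, and put $\lambda=bg_v/2$. Property 1 gives $\mathbb Eg_c=g_v$ and $\mathbb Eg_c^2\le\frac43g_v^2$. By induction, $\mathbb EG_c=\lambda$ and $\mathbb EG_c^2\le2\lambda^2$.

The two subtrees of $v$ are conditionally independent. Hence $\mathbb EG_v=2\lambda$ and $\mathbb EG_v^2\le4\lambda^2+2\lambda^2=\frac32(bg_v)^2$. ∎

*Proof of Lemma 6.* Write $b=b_k$ and $T=T_k$, and consider the nodes of mass $b$.

**Trapping.** Call $v$ *good* if $k\in\mathcal M_v$ and $G_v\le4S_k$. By (3), a release at the start of a good node is trapped.

Given that $k\in\mathcal M_v$, Property 2 and Lemma 5 yield $\mathbb EG_v\le4S_k/3$. By Markov's inequality, $v$ is then good with probability at least $2/3$. (If $S_k=0$, then $G_v=0$ almost surely.) The expected number of good nodes is therefore at least $\frac23\mathbb EN_k$.

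**Length of a node.** Condition on all draws at nodes of mass greater than $b$. The subtrees rooted at the nodes of mass $b$ are now independent.

Let $g$ be the input to the draw at $v$, and let $L_v=|I_v|=b+G_v/4$. Lemma 5 and Property 1 give $\mathbb EG_v=bg$ and $\mathbb EG_v^2\le2(bg)^2$. Hence $\mu:=\mathbb EL_v=b(1+g/4)$ and $\mathbb EL_v^2\le2\mu^2$. By the Cauchy–Schwarz inequality,
$$\frac{\mathbb E\min\{L_v,T\}}{T}\ge\mathbb E\frac{L_v}{L_v+T}\ge\frac{\mu^2}{\mathbb E[L_v(L_v+T)]}\ge\frac{\mu/T}{2\mu/T+1}.$$
Property 3 gives $\Pr[v\text{ good}]\le\min\{1/4,\ \mu/T\}$. The function $x/(2x+1)$ is increasing and is at least $2x/3$ on $[0,1/4]$. Therefore
$$\Pr[v\text{ good}]\le\frac{3}{2T}\,\mathbb E\min\{L_v,T\}. \tag{6}$$

**Spacing.** Scan the nodes from left to right. Select the first good node, and then each good node that starts at least $T$ after the start of the last selected one. The starts of the selected nodes are legal releases.

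Say that $v$ *shadows* a later node $v'$ if $v$ is selected and $v'$ starts less than $T$ after $v$ starts. Every good node that is not selected is shadowed. The event that $v$ shadows $v'$ depends only on the subtrees to the left of $v'$, so it is independent of the subtree at $v'$. By (6),
$$\mathbb E[\#\text{good unselected nodes}]\le\frac3{2T}\,\mathbb E\sum_{v\text{ selected}}\ \sum_{v'\text{ shadowed by }v}\min\{L_{v'},T\}.$$
The nodes shadowed by $v$, except the last, have total length less than $T$. Each inner sum is thus at most $2T$. It follows that $\mathbb E[\#\text{good}]\le4\,\mathbb E[\#\text{selected}]$. Removing the conditioning gives $\mathbb E[\#\text{selected}]\ge\frac14\cdot\frac23\,\mathbb EN_k$. ∎

*Proof of Theorem 1.* For $z\in Z_j$, the allocation rule gives
$$D_jf_{b_j}(z)\le b_j(1+\sigma_j)f_{b_j}(z)<b_j.$$
With (2), this shows that the allocation is $3$-light. By Lemma 1, all deadlines are met at the stated speed.

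By Lemmas 4 and 6, some outcome has a legal family of trapped releases with total work at least $b_{\max}W/24$. Since $|X|=b_{\max}$, Lemma 2 gives $\mathrm{OPT}\ge W/(24m)$. With (1), the speed is at most $19\cdot24\cdot\mathrm{OPT}=456\cdot\mathrm{OPT}$. ∎

## 6. Speedup Against a Clairvoyant Scheduler

**Theorem 3.** *Best-Fit needs speed at most $19n\cdot\mathrm{OPT}_{\rm cl}$. For every $n$, there is an implicit-deadline set of $n$ tasks on one processor with $\mathrm{OPT}\ge n/8$ and $\mathrm{OPT}_{\rm cl}\le8$.*

### 6.1 Key Steps and Technical Lemmas

Let $N=2n$ and $\Lambda=N^7$. For $i=1,\dots,n$, set
$$B_i=\Lambda^i,\qquad C_i=B_i/8,\qquad D_i=T_i=\Lambda^{n+i},\qquad S_i=D_i-B_i .$$
Fix any legal releases and patterns. We construct a schedule of speed $8$ in three steps.

**Step 1: Cutting Jobs into Pieces.** The *nominal time* of an execution segment is the release time of its job plus the total suspension that precedes the segment. A *cell* is an interval $[\ell B_n,(\ell+1)B_n)$ with $\ell\in\mathbb Z$.

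A *piece* $P$ consists of all the segments of one job whose nominal times lie in one cell. Let $\mu_P>0$ be its work. Its *rank* is the integer $c$ with $N^c<\mu_P\le N^{c+1}$. A *group* consists of all the pieces with the same cell and rank. Since $T_i\ge B_n$, a cell has at most two pieces per task, and so at most $N$ in total.

**Step 2: Staggering the Jobs (Lemma 7).** Give each job $J$ of task $i$ a delay $u_J\in[0,B_i/2]$. Plan to run each of its segments at rate $1$, starting at
$$\text{nominal time}+u_J+(\text{work of earlier segments of }J)+2\,(\text{work of earlier pieces of }J).$$
Let $E_P$ be the set of times at which $P$ is planned to run. It is a fixed set of measure $\mu_P$, translated by $u_J$. Every job is planned within its own window, so distinct pieces of the same task are planned at disjoint times.

**Lemma 7.** *The delays can be chosen so that any three distinct pieces in a group of rank $c$ satisfy $|E_{P_1}\cap E_{P_2}\cap E_{P_3}|\le N^{c-3}$.*

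**Step 3: Removing the Overload (Lemma 8).** The plan leaves slack $2\mu_P$ after piece $P$. This slack absorbs the remaining conflicts.

**Lemma 8.** *With the delays of Lemma 7, all deadlines can be met at speed $8$.*

### 6.2 Proofs for the Clairvoyant Benchmark

We use a standard form of the local lemma (Erdős and Lovász 1975). Consider finitely many events determined by independent random variables. Suppose that, for each event, the events sharing a variable with it (itself included) have total probability at most $1/4$. Then with positive probability none of them occurs.

*Proof of Lemma 7.* Choose the delays independently and uniformly. It suffices to consider triples $P_1,P_2,P_3$ from distinct tasks $k_1>k_2>k_3$. A fixed time lies in $E_{P_l}$ with probability at most $2\mu_{P_l}/B_{k_l}$. By independence and Markov's inequality, the triple violates the bound with probability at most
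$$\frac{4\,\mu_{P_1}\mu_{P_2}\mu_{P_3}}{N^{c-3}\,B_{k_1}B_{k_2}} .$$
Let $P$ be any of the three pieces, and let $i$ be its task. We have
$$\mu_{P_1}\mu_{P_2}\mu_{P_3}\le\mu_PN^{2c+2},\qquad B_{k_1}\ge B_i,\qquad N^c<C_{k_3}\le\frac{B_{k_2}}{8\Lambda}.$$
So the probability is at most $\mu_PN^5/(2\Lambda B_i)$.

Each piece lies in at most $N^2$ triples, and the pieces of a job have total work at most $B_i/8$. The bad events involving one job thus have total probability at most $N^7/(16\Lambda)=1/16$. Each event involves three jobs, so the local lemma applies to every finite family of bad events.

Finally, each required inequality defines a closed subset of the compact product of the delay intervals. All of them can therefore be satisfied together, even for infinitely many jobs. ∎

*Proof of Lemma 8.* Give each group a clock that agrees with real time at the start of its cell. The group follows its plan according to this clock.

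The clock stops while a lower-rank group with the same cell and the same rank parity is executing. Otherwise, suppose $k$ pieces of the group are planned at the current reading. The clock then advances at rate $1$ if $k\le2$, and at rate $2/k$ if $k\ge3$. An executing group thus works at a total rate between $1$ and $2$.

**Lag.** Consider a group of rank $c$. When $k\ge3$, its clock loses $k/2-1\le\binom k3$ units of time per unit of reading. By Lemma 7, these losses total at most $N^3\cdot N^{c-3}=N^c$.

The clock is stopped only by pieces of rank at most $c-2$ in its cell. Their total work, and hence the total stopped time, is at most $N\cdot N^{c-1}=N^c$. So each piece $P$ runs behind its plan by a nondecreasing lag of at most $2N^c<2\mu_P$.

**Suspensions and deadlines.** Within a piece, a nondecreasing lag leaves enough time for every suspension. Between consecutive pieces, the slack $2\mu_P$ absorbs the lag. Each segment of task $i$ ends at most $B_i/2+3C_i<B_i$ after its nominal time. Hence each job, including any final suspension, finishes within $S_i+B_i=D_i$ of its release.

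**Speed.** The pieces of cell $\ell$ execute within $[\ell B_n,(\ell+2)B_n)$. At any time, at most two cells are active, and each has at most one executing group per rank parity. The total rate is at most $8$.

To run one job at a time, cut time at all rate changes and segment endpoints. Within each resulting interval, do the assigned work sequentially at speed $8$. No segment starts earlier or ends later than before, so the schedule remains valid. ∎

*Proof of Theorem 3.* For the upper bound, take any task set and a class $b$. Release one job of each task $i$ of that class at time $0$. Let it execute $C_i-\gamma$, suspend for $S_i$, and then execute $\gamma$. Its first segment must end by time $B_i\le b$. Letting $\gamma\to0$ shows that the class has total weight at most $m\cdot\mathrm{OPT}_{\rm cl}$. Hence $W\le nm\cdot\mathrm{OPT}_{\rm cl}$, and the bound follows from Theorem 1 and (1).

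For the task set of Section 6.1, Lemma 8 gives $\mathrm{OPT}_{\rm cl}\le8$. Let
$$X=\bigcup_{x=0}^{\Lambda^{n-1}-1}[xT_1,\ xT_1+B_1),\qquad\text{so that } |X|=B_n .$$
Release task $i$ at every multiple of $T_i$ in $[0,T_n)$. Each of these windows meets $X$ in measure $B_i$, so each release is trapped. Every task contributes work $\Lambda^{n-i}C_i=B_n/8$. Lemma 2 gives $\mathrm{OPT}\ge n/8$. ∎

## 7. Conclusion and Future Directions

Dynamic self-suspending tasks with constrained deadlines admit a constant speedup factor against the best online scheduler, while the best factor against a clairvoyant scheduler is $\Theta(n)$. The proofs also show that (1) and Lemma 2 together determine the optimal online speed up to a constant factor.

Several questions remain. The constants $456$ and $60$ are unlikely to be tight. Our scheduler relies on free preemption, and a guarantee that accounts for preemption costs would be useful. We also do not treat deadlines longer than periods, or the segmented model, in which the optimal scheduler can exploit a pattern known in advance.
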